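# A short proof that the Julia set of a transcendental Hénon map is non-empty and perfect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arosio, Benini, Fornæss and Peters proved that the Julia set of a transcendental Hénon map is non-empty and has no isolated points. We derive this from three short lemmas, using only textbook complex analysis. The proof covers both standard definitions of the Julia set.

## 1. Introduction

A *transcendental Hénon map* is an automorphism of $\mathbb C^2$ of the form
$$F(z,w)=(f(z)-\delta w,\;z),$$
where $f$ is a transcendental entire function and $\delta\in\mathbb C\setminus\{0\}$. Its orbits are the sequences $(z_n,z_{n-1})$ that satisfy
$$f(z_n)=z_{n+1}+\delta z_{n-1}.\tag{1}$$

Write $\mathbb P^2=\mathbb C^2\cup\ell_\infty$. We call a family of holomorphic maps from a domain to $\mathbb C^2$

- *normal* if every sequence in it has a subsequence converging locally uniformly to a holomorphic map into $\mathbb P^2$;
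- *weakly normal* if every sequence in it has a subsequence converging locally uniformly either to a holomorphic map into $\mathbb C^2$ or to $\infty$.

These are the $\mathbb P^2$-normality and $\widehat{\mathbb C^2}$-normality of [1]. The *Julia set* $J$ consists of the points having no neighbourhood on which $(F^n)_{n\ge0}$ is normal. Using weak normality instead defines a second Julia set $\widehat J$. Both sets are closed.

**Theorem** (Arosio–Benini–Fornæss–Peters [2]). *For every transcendental Hénon map, $J$ is non-empty and has no isolated points. The same holds for $\widehat J$.*

### Previous proofs

*Non-emptiness.* For $\delta\ne-1$ this was deduced in [1] from a theorem of Bergweiler on multipliers of periodic points. The general case was proved in [2] by constructing a periodic orbit and an escaping orbit, both with Wiman–Valiron theory. A second proof [3] shows that the topological entropy is infinite. It splits into two cases, one resting on Dujardin's theory of Hénon-like maps and the other on Ahlfors' five islands theorem. Kaur [8] recently applied that method to shift-like maps.

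*No isolated points.* For $\widehat J$, Fornæss and Sibony [6] proved this for automorphisms not conjugate to a triangular map with a repelling fixed point (see [2, §5]). For $J$, the only proof I know is the one in [2, §5], which shows that Fatou components are pseudoconvex. It uses an escaping orbit of $F^{-1}$, Levi's extension theorem, an auxiliary family of analytic curves, and a resultant argument to exclude indeterminacy points. Related Hartogs-type theorems for normal families are due to Ivashkovich [7].

### What is new

The contribution of this note is a simpler proof. Its three lemmas are independent of each other.

1. The iterates are not locally uniformly bounded on $\mathbb C^2$. This follows from Jensen's inequality, and it replaces the escaping orbit in both halves of the theorem.
2. The map $F^4$ has a fixed point. Zalcman's lemma decouples the equations, and Picard's theorem solves them.
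3. The derivative of the direction of an automorphism satisfies a maximum principle. This is the one-variable maximum principle on the preimage of a line, and it replaces the pseudoconvexity argument.

We use no Wiman–Valiron theory, Ahlfors theory, entropy or meromorphic extension, and we quote no result from dynamics. The existence of escaping orbits and the pseudoconvexity of Fatou components, which are further results of [2], are neither needed nor reproved.

Several ideas are borrowed. From [2] come the period four, the projection to $\ell_\infty$, and the observation that a large ball would be trapped by an inverse iterate. The rescalings $f(kz)/k$, and orbits moving between their points of non-normality, appear in [3], following Wendt. Finding periodic points by Zalcman's lemma goes back to Schwick [9]. The estimate in Lemma 1 is a uniform variant of Clunie's classical estimate for the characteristic of a composition. That estimate was applied to automorphisms by Ahern and Rudin [4], and to cyclic systems of the form (1) by Boc Thaler [5].

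### Standard facts used

Besides the maximum principle and the Montel and Arzelà–Ascoli compactness theorems, we use the following.

**Jensen's inequality.** If $u$ is entire, the mean of $\log|u|$ over a circle centred at $0$ is at least $\log|u(0)|$.

**Picard's theorems.** A non-constant entire function omits at most one value. A transcendental one takes every value infinitely often, with at most one exception.

**Zalcman's lemma** [10]. Suppose a sequence $(h_k)$ of holomorphic functions on a domain $\Omega\subset\mathbb C$ is not normal, the limit $\infty$ being allowed. Then, along a subsequence, there are $a_k\to a\in\Omega$ and $\rho_k\to0$ such that $h_k(a_k+\rho_k\zeta)$ converges locally uniformly on $\mathbb C$ to a non-constant entire function.

**Hurwitz's theorems.** (a) On a domain, a locally uniform limit of zero-free holomorphic functions is zero-free or identically zero. (b) If holomorphic maps $\Phi_k:\mathbb C^m\to\mathbb C^m$ converge locally uniformly to a map with an isolated zero, then $\Phi_k$ has a zero for large $k$. (Part (b) holds because an isolated zero of a holomorphic map has positive local degree.)

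Two remarks on the definitions will be used. First, both kinds of normality are local properties on a domain, by a diagonal argument and connectedness. Second, if holomorphic maps into $\mathbb C^2$ converge locally uniformly to a map $G$ into $\mathbb P^2$, then $G^{-1}(\ell_\infty)$ is closed, and it is open by Hurwitz (a) in a chart. So normal families are weakly normal, and
$$\widehat J\subset J.$$

## 2. Three lemmas

**Lemma 1.** *There is a ball on which the iterates $F^n$, $n\ge0$, are not uniformly bounded. The same holds for $F^{-1}$.*

*Proof.* Exchanging the coordinates conjugates $F^{-1}$ to the transcendental Hénon map $(f(z)/\delta-w/\delta,\,z)$. So it suffices to treat $F$.

Suppose that the iterates are uniformly bounded on every ball. Write $F^n(t,0)=(z_n(t),z_{n-1}(t))$. The $z_n$ are entire functions satisfying (1), with $z_{-1}=0$ and $z_0=t$. All the points $z_n(0)$ lie in one closed disc $D$.

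By Picard's theorem, $f$ takes some value $c\notin f(D)$ at least three times. Thus $f-c=Pg$, where $P$ is a cubic polynomial and $g$ is entire. Since $g$ has no zero in $D$, there is $\varepsilon>0$ with $|g|\ge\varepsilon$ on $D$. There is also a constant $C$ such that
$$(1+|z|)^3\,|g(z)|\le C\,(1+|f(z)|)\qquad(z\in\mathbb C).$$
This holds for large $|z|$ because $P$ is cubic, and for the remaining $z$ by compactness. Together with (1), it gives
$$(1+|z_n|)^3\,|g(z_n)|\le C(1+|\delta|)\,(1+|z_{n+1}|)\,(1+|z_{n-1}|).\tag{2}$$

Fix $r>0$, and let $T_n$ be the mean of $\log(1+|z_n|)$ over the circle $|t|=r$. By Jensen's inequality, the mean of $\log|g(z_n)|$ is at least $\log|g(z_n(0))|\ge\log\varepsilon$. Taking logarithms in (2) and averaging, we get
$$3T_n\le T_{n+1}+T_{n-1}+C'\qquad(n\ge0),$$
where $C'=\log\big(C(1+|\delta|)/\varepsilon\big)$ depends on neither $n$ nor $r$.

By assumption $S=\sup_{n\ge0}T_n$ is finite. Since $T_{-1}=0\le S$, we obtain $3S\le2S+C'$. Hence $\log(1+r)=T_0\le S\le C'$ for every $r$, which is absurd. ∎

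**Lemma 2.** *The map $F^4$ has a fixed point.*

*Proof.* Put $h(z)=f(z)-(1+\delta)z$. If $h(z)=0$, then $F$ fixes $(z,z)$. So assume that $h$ has no zeros, and put $h_k(z)=h(kz)/k$ for $k=1,2,\dots$. For each $s>0$,
$$\max_{|z|=s}|h_k|\to\infty,\qquad \min_{|z|=s}|h_k|\le|h_k(0)|\to0,$$
the first because $h$ is transcendental and the second because $h$ is zero-free. So no subsequence of $(h_k)$ is normal on $\{|z|<1\}$, and none is normal on $\{|z|>1\}$.

Apply Zalcman's lemma on these two domains in turn. Along a common subsequence we obtain $a_k\to a$ and $b_k\to b$ with $|a|<1<|b|$, and $\rho_k,\sigma_k\to0$, such that
$$h_k(a_k+\rho_k\zeta)\to H(\zeta),\qquad h_k(b_k+\sigma_k\zeta)\to K(\zeta),$$
where $H$ and $K$ are non-constant entire functions. They omit $0$ by Hurwitz (a). By Picard's theorem they therefore take every non-zero value.

For $(\zeta_0,\dots,\zeta_3)\in\mathbb C^4$ set
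$$x_j=a_k+\rho_k\zeta_j\quad(j=0,1),\qquad x_j=b_k+\sigma_k\zeta_j\quad(j=2,3),$$
and read indices modulo $4$. The $4$-periodic sequence $z_j=kx_j$ satisfies (1) exactly when
$$h_k(x_j)-(x_{j+1}-x_j)-\delta(x_{j-1}-x_j)=0\qquad(j=0,1,2,3).$$
The four left-hand sides define holomorphic maps $\Phi_k:\mathbb C^4\to\mathbb C^4$. These converge locally uniformly to
$$\big(H(\zeta_0)-\delta(b-a),\ \ H(\zeta_1)-(b-a),\ \ K(\zeta_2)-\delta(a-b),\ \ K(\zeta_3)-(a-b)\big).$$
Each component is a non-constant entire function of its own variable, and it has a zero because $a\ne b$ and $\delta\ne0$. So the limit map has an isolated zero. By Hurwitz (b), $\Phi_k$ has a zero for large $k$. This gives a $4$-periodic solution of (1). ∎

Define $\pi:\mathbb C^2\setminus\{0\}\to\ell_\infty$ by $\pi(z,w)=[z:w:0]$. We measure derivatives with the Euclidean metric on $\mathbb C^2$ and the spherical metric $|du|/(1+|u|^2)$ on $\ell_\infty$, where $u=w/z$.

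**Lemma 3.** *Let $B\subset\mathbb C^2$ be an open ball, and let $G$ be an automorphism of $\mathbb C^2$ with no zero in $\overline B$. Then $\|d(\pi\circ G)\|$ attains its maximum over $\overline B$ on $\partial B$.*

*Proof.* Fix a unit vector $v$. By the quotient rule, the length of $d(\pi\circ G)_x\,v$ is
$$L(x)=\frac{|\det(G(x),\,dG_x\,v)|}{\|G(x)\|^2}.$$
Given $p\in B$, put $q=G(p)$ and $\gamma(t)=G^{-1}(tq)$ for $t\in\mathbb C$. The set
$$U=\gamma^{-1}(B)=\{t: tq\in G(B)\}$$
is open and bounded. It satisfies $1\in U$, $0\notin\overline U$ and $\gamma(\partial U)\subset\partial B$. For $t\ne0$,
$$L(\gamma(t))=\left|\frac{\det(q,\,dG_{\gamma(t)}\,v)}{t\,\|q\|^2}\right|$$
is the modulus of a holomorphic function of $t$. The maximum principle on $U$ gives $L(p)=L(\gamma(1))\le\max_{\partial B}L$. Now take the supremum over $v$. ∎

## 3. Proof of the theorem

### The Julia sets are non-empty

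Suppose that $\widehat J=\varnothing$, so that $(F^n)$ is weakly normal on $\mathbb C^2$. By Lemma 2 there is a periodic point, so no sequence of iterates tends to $\infty$ on $\mathbb C^2$. Hence every sequence of iterates has a subsequence converging locally uniformly to a map into $\mathbb C^2$. The iterates are then uniformly bounded on every ball, contrary to Lemma 1. Therefore $\varnothing\ne\widehat J\subset J$.

### They have no isolated points

It suffices to show that an open ball $B$ whose boundary misses $\widehat J$ (respectively $J$) itself misses $\widehat J$ (respectively $J$).

**The set $\widehat J$.** Suppose that $\partial B\cap\widehat J=\varnothing$. Choose an open spherical shell $V\supset\partial B$ disjoint from $\widehat J$, and let $G_k=F^{n_k}$ be any sequence of iterates. After passing to a subsequence, either $(G_k)$ is uniformly bounded on $\partial B$, or $G_k\to\infty$ locally uniformly on $V$.

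In the first case, the maximum principle and Montel's theorem give a subsequence converging locally uniformly on $B$ to a map into $\mathbb C^2$.

In the second case we claim that
$$\min_{\overline B}\|G_k\|\to\infty.\tag{3}$$
If not, every sufficiently large ball $B'\supset\overline B$ centred at the origin meets $G_k(\overline B)$ for infinitely many $k$. Given such a $B'$, choose one of these $k$ so large that $G_k(\partial B)$ misses $B'$. In particular $n_k\ge1$. The connected set $G_k^{-1}(B')$ meets $\overline B$ and misses $\partial B$, so
$$F^{-n_k}(B')\subset B\subset B'.$$
Consequently all the sets $F^{-n}(B')$, $n\ge0$, lie in the bounded set $\bigcup_{0\le j<n_k}F^{-j}(B')$. As $B'$ is arbitrarily large, this contradicts Lemma 1 for $F^{-1}$.

So (3) holds. Thus $(F^n)$ is weakly normal on $B$, and $B\cap\widehat J=\varnothing$.

**The set $J$.** Suppose that $\partial B\cap J=\varnothing$, and choose the shell $V$ disjoint from $J$. Given any sequence $(G_k)$ of iterates, pass to a subsequence that converges locally uniformly on $V$ as a sequence of maps into $\mathbb P^2$. Since $\widehat J\subset J$, the preceding argument applies. In its first case we already have a subsequence converging on $B$.

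In the second case, $G_k\to\infty$ uniformly on a neighbourhood of $\overline B$, by (3). So $\varphi_k=\pi\circ G_k$ is defined there for large $k$. The Fubini–Study distance between $y$ and $\pi(y)$ tends to $0$ as $\|y\|\to\infty$. Hence
$$\operatorname{dist}_{\mathbb P^2}(G_k,\varphi_k)\to0\quad\text{uniformly on a neighbourhood of }\overline B.\tag{4}$$
In particular the holomorphic maps $\varphi_k$ converge uniformly near $\partial B$. By Cauchy's estimates in charts, their derivatives are uniformly bounded on $\partial B$. By Lemma 3, the derivatives are uniformly bounded on $\overline B$.

By the Arzelà–Ascoli theorem, a subsequence of $(\varphi_k)$ converges uniformly on $\overline B$. By (4), the corresponding $G_k$ converge to the same limit, which is holomorphic on $B$. Thus $(F^n)$ is normal on $B$, and $B\cap J=\varnothing$. ∎
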